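\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\parskip=\smallskipamount

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Bl}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Polynomials with a divisor of a prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the integers $n\le x$ for which $t^n-1$ has a divisor of a given degree $m$ in $\Z[t]$. Uniformly for $2\le m\le x/2$, their number has order of magnitude
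$$\frac{x}{\log m}\cdot\frac{(\log z)^{1-\delta}}{(\log\log 3z)^{3/2}},\qquad z=\min(m,x/m),$$
where $\delta=0.08607\ldots$ is the Erd\H os--Ford--Tenenbaum constant. Over a finite field, with $z$ not too small, the order is larger by the factor $(\log\log m\,\log\log\log m)^{\delta}$; here the upper bound assumes the Extended Riemann Hypothesis. This answers two questions of Pollack and Thompson.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

How often does $t^n-1$ have a divisor whose degree has been named in advance? Thompson \cite{T} asked for all degrees at once. She called $n$ \emph{$\varphi$-practical} when every degree up to $n$ occurs in $\Z[t]$, and she proved that the number of such $n\le x$ has order $x/\log x$. Here we ask for a single degree. For a field $F$, let $\D_F(n)$ be the set of degrees of divisors of $t^n-1$ in $F[t]$, and put
$$N_F(x,m)=\#\{n\le x: m\in\D_F(n)\}.$$

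Our field will always be $\Q$ or $\F_q$. The irreducible factors of the cyclotomic polynomial $\Phi_d$ over $F$ have a common degree $\ell(d)$. Over $\Q$ this is $\varphi(d)$, and over $\F_q$ it is the order of $q$ modulo the largest divisor of $d$ coprime to $q$. Thus $m\in\D_F(n)$ exactly when
\begin{equation}\label{rep}
m=\sum_{d\mid n}j_d\,\ell(d)\qquad\text{for some integers }0\le j_d\le\varphi(d)/\ell(d).
\end{equation}
With $\delta=1-(1+\log\log2)/\log2$, our results are as follows.

\begin{theorem}\label{main}
Let $2\le m\le x/2$ and $z=\min(m,x/m)$. Then
$$N_\Q(x,m)\asymp\frac{x}{\log m}\cdot\frac{(\log z)^{1-\delta}}{(\log\log3z)^{3/2}},$$
with absolute implied constants.
\end{theorem}

\begin{theorem}\label{finite}
Fix a finite field $F$ and $\varepsilon>0$. Let $100\le m\le x/2$, and suppose that $z=\min(m,x/m)$ satisfies $\log z\ge(\log m)^\varepsilon$. Then
$$N_F(x,m)\gg_\varepsilon\frac{x}{\log m}\cdot\frac{(\log z)^{1-\delta}\,(\log\log m\,\log\log\log m)^{\delta}}{(\log\log m)^{3/2}}.$$
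If the Riemann Hypothesis holds for Dedekind zeta functions (ERH), then the reverse inequality holds as well, with a constant depending on $F$ and $\varepsilon$.
\end{theorem}

For $m\le x^{1-\varepsilon}$, the order in Theorem \ref{main} is the one found by Ford \cite{F1} for the integers with a divisor in $(m,2m]$. As $m$ approaches $x$, the order falls to $x/\log x$. In particular, having a divisor of the one degree $\lfloor x/2\rfloor$ is as rare, up to a constant factor, as having divisors of every degree.

We pause to describe the earlier work. Thompson's estimate rests on a theorem of Saias \cite{S} about integers with dense divisors. It was sharpened to an asymptotic $Cx/\log x$, with $C>0$, by Pomerance, Thompson and Weingartner \cite{PTW}. The single-degree problem is due to Pollack and Thompson \cite{PT}. They showed that $N_\Q(x,m)\ll x/(\log m)^{\delta'}$ for each $\delta'<\delta$, noted the lower bound $N_\Q(x,m)\gg x/\log m$, and asked for a sharp lower bound. Over $\F_p$, assuming ERH, they obtained upper bounds with the exponents $1/13$ and $2/35$ in two ranges of $m$, and they asked how near these are to the truth. Our theorems answer both questions; see also Corollary \ref{uniform}. The parallel problem of the density of integers $n$ for which $m$ is a sum of distinct divisors of $n$ goes back to Erd\H os \cite{E}. Hughes \cite{H} has recently bounded that density between constant multiples of $1/\log m$ and $(\log m)^{-\delta}(\log\log m)^{\delta-3/2}$.

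We take from Ford \cite{F1,F2} the division of the primes into blocks, the barrier condition on the number of primes in these blocks, and the count of pairs of close divisors. We phrase these ideas in terms of Poisson variables, as in \cite{EFG}. (See \cite{FGP} for a related study of clustered divisors.) The main new task is to pass from divisors near $m$ to a sum that is exactly $m$, without losing more than a constant factor. We show that random degrees are spread out both on the real line and in residue classes, and we then apply the circle method with boundedly many large primes as multipliers. Two primes are used in a similar role in \cite{H}. When $m$ is near $x$, we also show that a single degree nearly always forces $n$ to have dense divisors.

Theorem \ref{finite} does not determine the order when $z$ is very small. Proofs of ERH have recently been announced (see \cite{ERH}). We have not checked them, so we keep ERH as a stated hypothesis. It enters only through \eqref{KP} and \eqref{badsum}.

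We write $P(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, $\omega(n)$ for the number of distinct prime factors, and $\lambda(n)$ for Carmichael's function. The \emph{$y$-smooth part} of $n$ is its largest divisor with no prime factor above $y$. The $k$th iterate of the logarithm is $\log_k$. We put $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminary lemmas for the upper bounds}

\begin{definition}
Let $y\ge2$. An integer $n=p_1\cdots p_k$, with primes $p_1\le\dots\le p_k$, is \emph{$y$-dense} if $p_{i+1}\le y\,p_1\cdots p_i$ for $0\le i<k$.
\end{definition}

If $n$ is $y$-dense and $d\mid n$, then $n/d$ is $dy$-dense. Let $D(x,y)$ count the $y$-dense integers up to $x$. Saias \cite[Th\'eor\`eme 1]{S} proved that $D(x,y)\asymp x\log y/\log x$ for $x\ge y\ge2$, and that the same holds if only squarefree integers are counted. Hence
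\begin{equation}\label{saias}
D(x,y)\ll\frac{x\log y}{\log xy}\qquad(x\ge1,\ y\ge2).
\end{equation}

\begin{lemma}\label{rough}
Let $X\ge1$ and $2\le y\le Z$. The number of $Z$-dense integers $b$ with $1<b\le X$ and $P^-(b)>y$ is $\ll X\log Z/(\log y\,\log XZ)$.
\end{lemma}

\begin{proof}
Let $R$ be this number. Write $b=b'P(b)$, and for each $b'$ let $U>y$ be the largest value of $P(b)$ that occurs. Then at most $\pi(U)$ integers $b$ belong to $b'$. For each $s\le y$ there are $\gg(y/s)\pi(U)$ primes $p\in(Uy/s,2Uy/s]$. The integer $sb'p$ is at most $2yX$, is $2yZ$-dense, and determines $s$, $b'$ and $p$. So $Ry\log y\ll D(2yX,2yZ)$, and \eqref{saias} finishes the proof.
\end{proof}

Let $\beta_1,\beta_2,\dots$ be independent Poisson variables of mean $1$, and put $S_j=\sum_{i\le j}(\beta_i-1)$.

\begin{lemma}\label{ballot}
For integers $j,u,h\ge0$ and either choice of sign,
$$\PP(\pm S_i\ge-u\text{ for all }i\le j,\ \pm S_j=h-u)\ll_u(h+1)^2(j+1)^{-3/2}.$$
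Moreover, $\PP(S_i\ge0\text{ for all }i\le j,\ S_j=0)\asymp(j+1)^{-3/2}$.
\end{lemma}

\begin{proof}
By the hitting time theorem \cite{HK}, the probability that the walk first reaches $-g$ at time $i$ is $f(g,i)=(g/i)\PP(S_i=-g)$. Stirling's formula gives $f(g,i)\ll gi^{-3/2}$, $f(1,i)\asymp i^{-3/2}$ and $f(g,g^2)\gg g^{-2}$. The last probability in the lemma equals $e\cdot f(1,j+1)$.

For the first assertion we may take $u=0$, by prefixing $u$ steps equal to $\pm1$. With the plus sign, the product of our probability and $f(h+1,(h+1)^2)$ is at most $f(1,j+(h+1)^2)$. With the minus sign, we reverse the order of the steps and append a step $-1$. This shows that the probability equals $e\cdot f(h+1,j+1)$.
\end{proof}

Following \cite[\S2]{F2}, we cut the primes into consecutive blocks $\Bl_1,\Bl_2,\dots$, each as long as possible subject to its reciprocal sum being at most $\log2$. This sum is then $\log2-O(2^{-j})$ and at least $1/2$, and $\log p\asymp2^j$ for $p\in\Bl_j$. A \emph{random prime} of $\Bl_j$ is one chosen with probability proportional to $1/p$. By Chebyshev's bound, for any interval $I$ of length at least $1$,
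\begin{equation}\label{spread}
\PP(\log p\in I)+\PP(\log(p-1)\in I)\ll|I|\,2^{-j}.
\end{equation}

For $\Lambda\ge1$, put
$$\Theta(y,\Lambda)=\Lambda\,U^{1-\delta}(\log U)^{-3/2},\qquad\text{where }U=2+\frac{\log y}{\Lambda}.$$
The order in each of our theorems is $x\,\Theta(z,\Lambda)/\log m$, with $\Lambda=1$ and $\Lambda=\log_2m\log_3m$ respectively. We note that $e\log2=2^{1-\delta}$.

\begin{definition}
Let $\kappa_z(d)=\min(d/z,z/d)$. An integer is \emph{$(z,y,\Lambda)$-heavy} if its $y$-smooth part $a$ satisfies
$$\sum_{d\mid a,\ d\le y}\kappa_z(d)\ge e^{-\Lambda}\Big(\frac{\varphi(a)}a\Big)^2.$$
\end{definition}

\begin{lemma}\label{heavysum}
If $2\le z\le y\le z^{O(1)}$, then the sum of $\log(ay)/(a\log y)$ over the $y$-smooth $(z,y,\Lambda)$-heavy integers $a$ is $\ll\Theta(y,\Lambda)$.
\end{lemma}

\begin{proof}
Let $2^M\le\Lambda<2^{M+1}$, let $\Bl_J$ be the last block containing a prime up to $y$, and put $k=J-M$. The sum over all $y$-smooth $a$ is $\ll\log y$, so we may assume that $k$ is large. Then $2^k\asymp U$.

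Write $a=a_0a_1$, where $a_1$ is the product of the primes $p\,\|\,a$ in the blocks $\Bl_{M+1},\dots,\Bl_J$, and put $\Lambda'=\Lambda+4\log a_0$. Since $a_0$ is a squarefull number times a product of primes from the first $M$ blocks,
\begin{equation}\label{a0}
\sum_{a_0}\frac{(\Lambda'/\Lambda)^2}{a_0}\ll\Lambda.
\end{equation}
Fix $a_0$, and fix the number $\beta_i$ of primes of $a_1$ in $\Bl_{M+i}$ for $1\le i\le k$. Define $S_i$ as above, let $j\in[0,k]$ be the first index at which $S_j$ is maximal, and put
$$B=1+\sum_{i=1}^k\big(2^{-i}+2^{-|i-j|}+2^{-(k-i)/2}\big)\beta_i.$$
Then $\log(a_1/\varphi(a_1))\ll B$ and $\log(ay)/\log y\ll B\Lambda'/\Lambda$. The primes of $a_1$ in the blocks up to $\Bl_{M+j}$ have product at most $\exp(C2^{M+j}B)$. Since $\kappa_z(d_0d)\le d_0\kappa_z(d)$, heaviness implies that
\begin{equation}\label{h1}
\sum_{d\mid a_1}\kappa_z(d)\ge e^{-\Lambda'-CB}.
\end{equation}
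We bound the probability of \eqref{h1} when the $k+S_k$ primes of $a_1$ are independent random primes of their blocks and $d$ runs over subset products.

For the product $d$ of a fixed subset and any $u\ge1$, we claim that
\begin{equation}\label{near}
\PP(|\log(d/z)|\le u)\ll uB^22^{-J}.
\end{equation}
This is trivial if $u>\frac12\log z$. Otherwise the event forces $\log d\gg2^J$. If $\Bl_{M+i}$ is the highest block used by $d$, this gives $1\ll\sum_{l\le i}\beta_l2^{l-k}\le2^{(i-k)/2}B$. Now \eqref{near} follows on applying \eqref{spread} to one prime of that block.

Take $u=2(\Lambda'+CB+S_j)$, with $C$ as in \eqref{h1}. By \eqref{near}, the terms of \eqref{h1} with $|\log(d/z)|>u$ have expected sum $\ll2^{k+S_k}e^{-u/2}B^22^{-J}$. So they satisfy \eqref{h1} by themselves with probability $\ll B^22^{S_k-S_j}$. If instead some $d$ has $|\log(d/z)|\le u$, then one of the $2^{k-j+S_k-S_j}$ products $d'$ of primes from blocks above $\Bl_{M+j}$ has $|\log(d'/z)|\le u+C2^{M+j}B$. Using \eqref{near} again, we find that \eqref{h1} has probability
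$$\ll B^3(1+S_j)\,2^{S_k-S_j}\Lambda'/\Lambda.$$

To pass to the sum of $1/a_1$, we multiply by $\prod_i(\log2)^{\beta_i}/\beta_i!$. This is $(e\log2)^k(\log2)^{S_k}$ times the Poisson probability of $(\beta_i)$. Both $\log2$ and $1/(2\log2)$ are less than $4/5$. By \eqref{a0}, our sum is therefore
$$\ll\Lambda\,2^{(1-\delta)k}\sum_{j=0}^k\EE\big[B^4\,(4/5)^{S_j+(S_j-S_k)}\,\mathbf 1(S_i\le S_j\text{ for all }i\le k)\big].$$
By H\"older's inequality, $B^4\ll1+\sum_iw_i\beta_i(\beta_i-1)(\beta_i-2)(\beta_i-3)$ with $\sum w_i\ll1$. Inserting such a falling factorial in a Poisson expectation has the same effect as replacing $\beta_i$ by $\beta_i+4$. So we may delete $B^4$ if we weaken the condition to $S_i\le S_j+4$. The walks $S_j-S_{j-i}$ and $S_{j+i}-S_j$ are independent, and Lemma \ref{ballot} bounds the $j$th expectation by $O((j+1)^{-3/2}(k-j+1)^{-3/2})$. The sum over $j$ is $\ll k^{-3/2}$, as required.
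\end{proof}

\begin{lemma}\label{heavycount}
Let $2\le z\le x^{3/4}$ and $y=z^8$. The number of $(z,y,\Lambda)$-heavy integers in $(x/4,x]$ is $\ll x\,\Theta(z,\Lambda)/\log z$. The number that are also $y$-dense is $\ll x\,\Theta(z,\Lambda)/\log x$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Write $n=ab$, with $a$ the $y$-smooth part. Given $a$, the sieve allows $\ll x/(a\log y)$ values $b>1$. If $n$ is $y$-dense then $b$ is $ay$-dense, and Lemma \ref{rough} allows $\ll x\log(ay)/(a\log y\log x)$ values $b>1$. By Lemma \ref{heavysum}, it remains to show that there are $\ll x\,\Theta(z,\Lambda)/\log x$ heavy $y$-smooth $n$.

Discarding $O(x^{7/8})$ integers with squarefull part above $x^{1/4}$, we have $\sum_{p\|n}\log p\ge\frac12\log x$. Call a prime $p\,\|\,n$ \emph{removable} if $n/p$ is $(z,y^8,\Lambda+4)$-heavy, or if $x<y^8$ and $n/p$ is $(x/z,y^8,\Lambda+4)$-heavy. The first alternative holds unless the multiples of $p$ carry more than half of $\sum_{d\mid n,\,d\le y}\kappa_z(d)$. If they do and $x<y^8$, then the second holds, because $\kappa_{x/z}(n/d)\ge\kappa_z(d)/4$. If $x\ge y^8$, the primes that carry more than half satisfy $\sum\log p\le2\log y\le\frac14\log x$, since $\sum_{p\mid d}\log p\le\log y$.

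In all cases, then, the removable primes have $\sum\log p\ge\frac14\log x$. We sum this inequality over $n$, put $a=n/p$, and use $\sum_{p\le x/a}\log p\ll x/a$ together with Lemma \ref{heavysum}.
\end{proof}

\section{Proof of the upper bounds of Theorems \ref{main} and \ref{finite}}

We first show that a divisor of large degree usually forces $n$ to be dense.

\begin{lemma}\label{gap1}
Let $x$ be large, $z=x/m\ge2$, $\rho\ge1$ and $R\ge2z\log x$. Consider the $n\le x$ such that $m\in\D_F(n)$ and $\varphi(d)\le\rho\,\ell(d)$ for all $d\mid n$. All but $O(x\rho^2(\log x)^4/R)$ of them are $R$-dense.
\end{lemma}

\begin{proof}
If $n$ is not $R$-dense, then $n=ab$ with $b>1$ and $P^-(b)>aR$. Choose $a$ minimal, and put $\eta=a\sum_{p\mid b}1/p$. Then $\eta\le(\log x)/R\le1/(2z)$. Let $g=\varphi(b)/\ell(b)\le\rho$.

The terms of \eqref{rep} with $b\mid d$ add up to $s\,\ell(b)$ for an integer $0\le s\le ag$. The other terms add up to at most $a(b-\varphi(b))\le\eta b<m$. Since $\varphi(b)\ge b/2$, we get
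\begin{equation}\label{lattice}
\Big|\frac{mg}{\varphi(b)}-s\Big|\le2g\eta,\qquad1\le s\le ag.
\end{equation}
Discarding $O(x/R)$ integers, we may write $b=b'p$ with $p=P(b)\nmid b'$. Fix $a$, $b'$ and $g$, and put $Q=x/(ab')$, so that $aR<p\le Q$. For each $s$, \eqref{lattice} confines $p$ to an interval of length $O(gQ\log x/(Rs))$. So there are $\ll ag+gQ(\log x)^2/R\ll gQ(\log x)^2/R$ choices for $p$. We finish by summing over $g\le\rho$ and $a,b'\le x$.
\end{proof}

\begin{lemma}\label{gap2}
Let $z=x/m\ge2$. All but $O(x/\log x)$ of the $n\le x$ with $m\in\D_\Q(n)$ are $z^8$-dense.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Lemma \ref{gap1} disposes of the $n$ that are not $\max(z,\log x)^8$-dense. Let $z^8\le R\le(\log x)^8$. We show that $O(x/(\log x\log R))$ of our integers are $R^2$-dense but not $R$-dense. The lemma then follows by summing over $R=z^8,z^{16},z^{32},\dots$. Write $n=ab$ as in the last proof, so that $a$ is $R^2$-dense and $aR<P^-(b)\le aR^2$. We discard three classes of $n$.

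First, only $O(x/(\log x)^2)$ integers $n\le x$ have $P(n)\le\exp((\log x)^{0.9})$ or $P(n)^2\mid n$.

Second, suppose that $n$ is divisible by a product $d$ of five distinct primes from an interval $(Q,2Q]$, where $Q=2^iR$ and $i\ge0$. Then $n/d$ is $dR^2$-dense, and \eqref{saias} bounds the number of such $n$ by
$$\ll\sum_Q\sum_d\frac{x\log Q}{d\log x}\ll\frac x{\log x}\sum_Q\frac1{(\log Q)^4}\ll\frac{x}{\log x\,(\log R)^3}.$$

Third, suppose that $a>A:=\exp((\log x)^{0.8})$. If $b$ is composite, the sieve and \eqref{saias} give a count of
$$\ll\sum_a\ \sum_{aR<p\le aR^2}\frac{x}{ap\log a}\ll\frac{x(\log R)^2}{(\log A)^2}\ll\frac x{(\log x)^{3/2}}.$$
If $b$ is prime, then $a\le\sqrt x$. The $a\le\sqrt x/(R\log x)$ give at most $x/(\log x)^2$ integers. The other $a$ give $\ll\sum_ax/(a\log x)\ll x(\log_2x)^2/(\log x)^2$, again by \eqref{saias}.

For the remaining $n$ we have $\eta\le16/R\le1/(2z)$, so \eqref{lattice} holds with $g=1$. Write $n=n'p$ with $p=P(n)$. Since $p>aR^2$, the integer $n'$ determines $a$ and $b/p$. Fix $n'$ and a power of two $Q$ such that some admissible $p$ lies in $(Q,2Q]$, and let $s_0\le A$ be the corresponding value of $s$. Every admissible $p\in(Q,2Q]$ has $s\asymp s_0$, so these $p$ lie in $O(s_0)$ intervals of length $Q/(s_0R)\ge Q^{1/2}$. By the Brun--Titchmarsh inequality there are $\ll Q/(R\log Q)$ of them. This is $O(1/R)$ times the number of primes $p'\in(2Q,4Q]$. The integers $n'p'$ are distinct, $4R^2$-dense and at most $4x$. So the remaining $n$ number $\ll D(4x,4R^2)/R\ll x\log R/(R\log x)$.
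\end{proof}

For both theorems it is enough to count the $n\in(x/4,x]$. Indeed, we can then replace $x$ by $x/2^i$ for as long as $x/2^i\ge\max(2m,x/\log m)$, and add the results. In Theorem \ref{finite} this only weakens the hypothesis to $\log z\ge\frac12(\log m)^\varepsilon$. We may also assume that $m$ is large. Put $y=z^8$.

If $m\in\D_F(n)$, then the divisors $d$ of $n$ with $\ell(d)\le m$ have sum at least $m$. Suppose that all of them satisfy $d\le\rho m$, where $\rho\ge1$. We claim that
\begin{equation}\label{toheavy}
\sum_{d\mid n,\ d\le y}\kappa_z(d)\ge\frac1{32\rho^2}
\end{equation}
in each of the following cases.

\emph{Case 1: $m\le\sqrt x$, and these divisors are at most $y$.} Here $z=m$, and it suffices to note that $d/m\le\rho^2\kappa_z(d)$.

\emph{Case 2: $m>\sqrt x$, and}
\begin{equation}\label{tail}
\sum_{f\mid n,\ f>y}\frac1f\le\frac1{2z}.
\end{equation}
Here $z=x/m$. The complementary divisor $f=n/d$ is at least $z/(4\rho)$, so $d/m\le z/f\le16\rho^2\kappa_z(f)$. The terms with $f>y$ contribute at most $1/2$ to the sum of $z/f$, and \eqref{toheavy} follows.

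By \eqref{saias}, the number of $y$-dense $n\le x$ that violate \eqref{tail} is at most
\begin{equation}\label{tailcount}
2z\sum_{y<f\le x}\frac{D(x/f,fy)}f\ll\frac{xz\log y}{y\log x}\ll\frac x{\log x}.
\end{equation}

\begin{proof}[Proof of the upper bound of Theorem \ref{main}]
Let $a$ be the $y$-smooth part of $n$. If $m\le\sqrt x$, then $\varphi(d)\le m$ implies that $d\le2m^2\le y$, and Case 1 applies with $\rho=a/\varphi(a)$. If $m>\sqrt x$, then by Lemma \ref{gap2} and \eqref{tailcount} we may assume that $n$ is $y$-dense and satisfies \eqref{tail}. Case 2 then applies with $\rho=n/\varphi(n)\ll\sum_{f\mid n}1/f\ll a/\varphi(a)$. In both cases $n$ is $(z,y,C)$-heavy, and Lemma \ref{heavycount} gives the result.
\end{proof}

For the rest of this section, let $F=\F_q$ and assume ERH. Constants may depend on $q$ and $\varepsilon$. Kurlberg and Pomerance \cite[Theorem 23]{KP} showed that
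\begin{equation}\label{KP}
\#\{p\le X:\ell(p)\le p/w\}\ll\frac{\pi(X)}w+\frac{X\log_2X}{(\log X)^2}\qquad(1\le w\le\log X).
\end{equation}
Call $p$ \emph{exceptional} if $p\mid q$ or $\ell(p)\le p/\log p$. By \cite[\S4.1]{PT}, there are $\ll X\log_2X/(\log X)^2$ integers up to $X$ composed of exceptional primes. So the set $\mathcal G$ of products of such an integer and a squarefull number satisfies
\begin{equation}\label{badsum}
\sum_{g\in\mathcal G,\ g>X}\frac1g\ll\frac{\log_2X}{\log X}\qquad(X\ge16).
\end{equation}
Write the $m^8$-smooth part of $n$ as $gn_1$, where $n_1$ is the product of the non-exceptional primes $p\le m^8$ with $p\,\|\,n$. Then $g\in\mathcal G$. Put $L=\log_2m$ and $Y=L\log L$.

\begin{lemma}\label{orders}
For all but $O(x/\log m)$ integers $n\le x$, every $d\mid gn_1$ satisfies $d\le g\,e^{CY}\ell(d)$.
\end{lemma}

\begin{proof}
For $d_1\mid n_1$, the number $\lambda(d_1)$ divides $\ell(d_1)\prod_{p\mid d_1}(p-1)/\ell(p)$, and $\varphi(d_1)/\lambda(d_1)$ divides $\varphi(n_1)/\lambda(n_1)$. Hence
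$$\frac d{\ell(d)}\le g\,\frac{\varphi(n_1)}{\lambda(n_1)}\prod_{p\mid n_1}\frac p{\ell(p)}.$$
By \eqref{KP}, the sum of $(p/\ell(p))^{1/2}$ over non-exceptional $p\le X$ is $O(\pi(X))$. So the square root of the last product has mean value at most $(\log m)^{O(1)}$ over $n\le x$. The product is therefore at most $e^{CL}$, with $O(x/\log m)$ exceptions.

With another $O(x/\log m)$ exceptions, we have $\omega(n_1)\le4L$ and $\omega(p-1)\le L^2$ for all $p\mid n_1$. This follows from $\sum_{n\le x}3^{\omega(n_1)}\ll x(\log m)^2$ and $\sum_{j\le m^8}2^{\omega(j)}/j\ll(\log m)^2$. Put $\sigma=1/\log L$. The primes $p\le m^8$ with $p\equiv1\pmod v$ have reciprocal sum $\ll L/\varphi(v)$. So whenever $\omega(N)\le4L^3$,
$$\sum_{p\le m^8}\frac{\gcd(p-1,N)^\sigma}p\ll L\prod_{l\mid N,\ l\text{ prime}}\Big(1+O\Big(\frac{l^\sigma-1}l\Big)\Big)\ll L,$$
as one sees by treating $l\le L^6$ and $l>L^6$ separately. If $n_1=p_1\cdots p_k$ in any order, then $\varphi(n_1)/\lambda(n_1)=\prod_i\gcd(p_i-1,\lambda(p_1\cdots p_{i-1}))$. Summing over $p_k,\dots,p_1$ in turn gives
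$$\sum_{n_1}\frac1{n_1}\Big(\frac{\varphi(n_1)}{\lambda(n_1)}\Big)^\sigma\le\sum_k\frac{(CL)^k}{k!}=(\log m)^{O(1)}.$$
Since $\sigma Y=L$, we conclude that $\varphi(n_1)/\lambda(n_1)\le e^{CY}$, with $O(x/\log m)$ exceptions, once $C$ is large.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{finite}]
We discard the exceptions to Lemma \ref{orders}. Note that $Y=o(\log z)$.

Suppose first that $g>z^{1/10}$. If $m\le\sqrt x$, then \eqref{badsum} leaves $O(xL/\log m)$ integers. If $m>\sqrt x$, we split into $O(L)$ ranges $V<\log g\le2V$, with $V\ge\frac1{10}\log z$. By Lemma \ref{gap1} with $\rho=e^{3V}$, all but $O(xe^{-V})$ of our integers in such a range are $e^{20V}$-dense. For these, $n/g$ is $e^{22V}$-dense, so by \eqref{saias} and \eqref{badsum} they number
$$\ll\sum_{g\in\mathcal G,\ g>e^V}\frac{xV}{g\log x}\ll\frac{xL}{\log x}.$$
The total, $O(xL^2/\log m)$, is acceptable.

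Now let $g\le z^{1/10}$, and put $\rho=ge^{CY}\le z$. If $m\le\sqrt x$, we discard the multiples of primes $p>m^3$ with $\ell(p)\le m$. There are $O(m^2)$ such primes, so we lose $O(x/m)$ integers, and Case 1 applies to the rest. If $m>\sqrt x$, then by Lemma \ref{gap1} and \eqref{tailcount} we may assume that $n$ is $z^7$-dense and that Case 2 applies.

By \eqref{toheavy}, the integer $n/g$ is $(z,y,\Lambda_g)$-heavy with $\Lambda_g=C(Y+\log g)$. It is also $y$-dense when $m>\sqrt x$. Since $\Theta(z,\Lambda_g)\ll(\log2g)^{1/2}\,\Theta(z,Y)$, Lemma \ref{heavycount} and \eqref{badsum} give the bound
\[
\frac{x\,\Theta(z,Y)}{\log m}\sum_{g\in\mathcal G}\frac{(\log2g)^{1/2}}g\ll\frac{x\,\Theta(z,Y)}{\log m}.\qedhere
\]
\end{proof}

\section{Preliminary lemmas for the lower bounds}

We prove the two lower bounds together, with $T$ a large parameter. In the \emph{rational case}, we put $\D(n)=\D_\Q(n)$ and $\Lambda=1$. In the \emph{modular case}, $\D(n)$ is the set of sums \eqref{rep} with $\ell$ replaced by $\lambda$, and $\Lambda=\log_2T\log_3T$. Over a finite field $\ell(d)$ divides $\lambda(d)$, so in the modular case $\D(n)\subseteq\D_F(n)$ for every finite field $F$.

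In both cases $\D(n)\subseteq\D(n')$ when $n\mid n'$. For a prime $p\nmid a$, we have
\begin{equation}\label{sumset}
\D(ap)\supseteq\D(a)+(p-1)\D(a),
\end{equation}
where the second summand uses only the divisors $dp$ with $d\mid a$. In the modular case this holds because $\lambda(dp)\mid(p-1)\lambda(d)$. Our first lemma is a form of \cite[Lemma 4.1]{T}.

\begin{lemma}\label{extend}
Suppose that $\D(a)$ contains the interval of integers $[A,B]$. If $b$ is squarefree, coprime to $a$ and $(B-A)$-dense, then $\D(ab)$ contains the interval of integers $[bA,bB]$.
\end{lemma}

\begin{proof}
If $p\le B-A$, then $[A,B]+(p-1)[A,B]=[pA,pB]$. Apply \eqref{sumset} to the primes of $b$ in increasing order.
\end{proof}

\begin{lemma}\label{roughlower}
There is a constant $K$ such that for all large $y$ and all $X\ge1$, the squarefree $y^K$-dense integers $b\in(X/y^K,X]$ with no prime factor up to $y$ have reciprocal sum $\gg\log y/\log Xy$.
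\end{lemma}

\begin{proof}
If $X<y^K$, take $b=1$. Otherwise put $u=\log X/\log y\ge K$. There are $\gg X/u$ squarefree $y$-dense integers $n\in(X/y,X]$. Write $n=sb$, with $s$ the $y$-smooth part, so that $b$ is $sy$-dense. Those $n$ with $b=1$ number $\ll Xe^{-u/2}$ (see \cite[Ch.~III.5]{Ten}). By Lemma \ref{rough}, those with $b>1$ and $s>y^{K-1}$ number
$$\ll\frac X{\log X}\sum_{\substack{s>y^{K-1}\\P(s)\le y}}\frac{\log sy}{s\log y}\ll\frac{Xe^{-K/2}}{\log X}\sum_{P(s)\le y}s^{-1+1/\log y}\ll\frac{Xe^{-K/2}}u.$$
For large $K$, there remain $\gg X/u$ integers. For these, $b$ is as in the statement, and each $b$ occurs at most $X/b$ times.
\end{proof}

In the rest of this section, $\epsilon_0=1/1000$.

\begin{lemma}\label{vectors}
Put $R_i=S_k-S_{k-i}$. There is a constant $C_1$ such that the following event has probability $\gg k^{-3/2}$:
\begin{equation}\label{goodbeta}
R_k=0,\qquad0\le R_i\le\epsilon_0i+C_1\ \ (0\le i\le k),\qquad\sum_{i\le k}2^{-R_i}\le C_1.
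\end{equation}
\end{lemma}

\begin{proof}
Condition on the event that $R_k=0$ and all $R_i\ge0$, which has probability $\asymp k^{-3/2}$. Applying Lemma \ref{ballot} on both sides of time $i$, we see that $R_i=h$ has conditional probability $\ll(h+1)^4(1+\min(i,k-i))^{-3/2}$. So $\sum2^{-R_i}$ has bounded conditional mean.

For $h\ge\epsilon_0i$, we may use Chernoff's bound $e^{-ch}$ for the first $i$ steps instead. The conditional probability is then $\ll(i+1)^{3/2}(h+1)^2e^{-ch}$. The sum of this over all $i$ and all $h>\epsilon_0i+C_1$ is small when $C_1$ is large.
\end{proof}

We can now construct many integers whose degrees are well spread out.

\begin{proposition}\label{seed}
There is a set $\A$ of integers $a\le T^{C}$, with $\sum_{a\in\A}1/a\gg\Theta(T,\Lambda)$, that has the following property. Each $a\in\A$ has $\gg\log T$ \emph{scales} $E$, with $\log E\asymp\log T$, any two of which differ by a factor of at least $2$. For each scale there is a random variable $X$ with values in $\D(a)\cap[0,3E]$, such that the difference $s$ of two independent copies of $X$ satisfies
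\begin{align}
\PP(|s|\le E/w)&\ll w^{-c}\qquad(1\le w\le E),\label{real}\\
\PP(v\mid s)&\ll v^{-c}\qquad(1\le v\le3E).\label{cong}
\end{align}
All constants are absolute.
\end{proposition}

\begin{proof}
Let $2^J\le\log T<2^{J+1}$. In the rational case, let $M$ be a large constant, $k=J-M$ and $G=1$. In the modular case, let $2^M\le J\log J<2^{M+1}$, $k=J-M$ and
$$G=\prod_{l\le\sqrt k,\ l\text{ prime}}l^{\lfloor k/(100l)\rfloor}.$$
Put $\Gamma=2G$. In both cases $\log\Gamma\asymp2^M\asymp\Lambda$.

Fix a vector $(\beta_i)$ satisfying \eqref{goodbeta}, and note that $\beta_i\le i$. Choose $\beta_i$ independent random primes from each $\Bl_{M+i}$, and label them $p_1,\dots,p_k$ in the order of their blocks. We will show that, with probability at least $1/2$, these primes are distinct and their product $a_1$ has the stated property.

This is enough. By Lemma \ref{vectors}, such $a_1$ then have reciprocal sum $\gg(e\log2)^kk^{-3/2}$. We take $\A$ to consist of the products $a_0a_1$ with $a_0<\min\Bl_{M+1}$, which gains a factor $\gg2^M$.

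Let $k_i$ be the number of primes outside the top $i$ blocks, and put $A_i=p_1\cdots p_{k_i}$. Then $k_i=k-i-R_i$ for $i\le k$, and $\beta_{k-i}\ll i+1$. So for all $i\ge0$,
\begin{equation}\label{sizes}
k_i\ge k-(1+\epsilon_0)i-C_1,\qquad\log A_i\ll(i+1)2^{J-i}.
\end{equation}

\emph{Step 1: levels and chains.} Write $[h]=\{1,\dots,h\}$. For $I\subseteq[k]$, put $d_I=\prod_{i\in I}p_i$ and $\varphi_I=\prod_{i\in I}(p_i-1)$. The \emph{level} of $I$ is $\lfloor\log\varphi_I/\log\Gamma\rfloor$.

In the rational case, we call every $I$ \emph{rich}. In the modular case, $I$ is rich if, for each prime $l\le\sqrt k$, more than $k/(100l)$ indices $i\in I$ satisfy $i\le k/4$ and $p_i\equiv1\pmod l$. Then $G\mid\varphi_I$, and in fact $G\lambda(d_I)\mid\varphi_I$ if the primes are distinct. Each of the following events has probability at least $9/10$.

(i) \emph{The primes are distinct.} This fails with probability $\ll\sum_ii^22^{-M-i}$.

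(ii) \emph{At least half of the subsets of $[\lfloor k/4\rfloor]$ are rich.} In the modular case, the Siegel--Walfisz theorem gives $\PP(p_i\equiv1\bmod l)\ge1/(2l)$. For a uniformly random subset, the relevant count therefore has mean at least $k/(17l)$. By Chernoff's bound, the subset is rich with probability $1-o(1)$, and Markov's inequality gives (ii).

(iii) \emph{At most $C2^k$ pairs $I,I'$ satisfy $|\log(\varphi_I/\varphi_{I'})|\le\log\Gamma$.} There are $2^{k+h-1}$ pairs whose symmetric difference has largest element $h$. If $p_h\in\Bl_{M+i}$, then by \eqref{spread} each of them is counted with probability $\ll2^{-i}$. The expected number of pairs is thus $\ll2^k(1+\sum_i2^{S_i})\ll2^k$, by \eqref{goodbeta}.

A close pair of subsets of $[h]$ extends to $2^{k-h}$ close pairs of subsets of $[k]$. So (iii) and the Cauchy--Schwarz inequality show that
\begin{equation}\label{levels}
\text{any family of at least half of the subsets of $[h]$ has $\gg2^h$ levels.}
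\end{equation}

Given the primes, let the $\xi_I$ be independent variables, uniform on $\{j\varphi_I/G:0\le j\le G\}$ if $I$ is rich and on $\{0,\varphi_I\}$ otherwise. If (i) holds, any sum of distinct $\xi_I$ lies in $\D(a_1)$.

A \emph{chain} is a family of sets whose levels differ pairwise by at least $2$. Successive values of $\varphi_I$ in a chain have ratio at least $2G$. Hence different choices of the $\xi_I$ give sums that differ by at least $\min\varphi_I/G$. The sum over a chain of $g$ sets is therefore uniform on at least $2^g$ values, and on at least $\Gamma^{g/2}$ values if all of the sets are rich.

\emph{Step 2: the scales, and the proof of \eqref{real}.} Assume (i)--(iii). By \eqref{sizes}, all levels lie in $[0,N]$ for a fixed $N\asymp2^k$. By \eqref{levels}, the set $\mathcal L$ of levels of rich sets has at least $4c_1N$ elements, for a constant $c_1>0$. For each $j\in\mathcal L$, choose a rich set $I_j$ of level $j$.

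Call $j\in\mathcal L$ \emph{good} if $j\ge c_1N$ and $|\mathcal L\cap(j-h,j]|\ge c_1h$ for all integers $1\le h\le j$. Working downwards from the top, we can cover the elements that fail the second condition by disjoint intervals in which $\mathcal L$ has density less than $c_1$. Hence there are $\gg2^k$ good levels.

For a good $j$ and a power of two $G'\in[G^{1/2},G]$, put $E=G'\varphi_{I_j}/G$. Then $2\Gamma^{j-1}\le E<\Gamma^{j+1}$, so $\log E\asymp\log T$. There are $\gg2^k\log\Gamma\gg\log T$ pairs $(j,G')$, and $O(1)$ of them have $E$ in any one dyadic interval. A suitable selection of them gives our scales.

By \eqref{sizes}, there is a constant $i_0$ with $A_{i_0}\le\Gamma^{c_1N-2}$. Let $X$ be the sum of two independent parts. The first is uniform on the multiples of $\varphi_{I_j}/G$ in $[0,E]$. The second is the sum of $\xi_I$ over the family
$$\{I_{j'}:j'\in\mathcal L,\ j'\le j-2\}\cup\{I:I\subseteq[k_{i_0}]\}.$$
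Then $X\in\D(a_1)$ and $X\le E+2\Gamma^{j-1}+A_{i_0}\le3E$.

The first part alone gives $\PP(|s|\le E/w)\ll w^{-1}+\Gamma^{-1/2}$. This proves \eqref{real} for $w\le\Gamma^{C}$, with any fixed $C$. For larger $w$, put $h=\lfloor\log w/\log\Gamma\rfloor-2\le j$. The sets $I_{j'}$ with $j-h<j'\le j-2$ include a chain of at least $(c_1h-2)/2$ members. The values of its sum are spaced at least $\Gamma^{j-h}>2E/w$ apart. Conditioning on all of the other variables, we obtain $\PP(|s|\le E/w)\le\Gamma^{-(c_1h-2)/4}\le w^{-c}$.

\emph{Step 3: the proof of \eqref{cong}.} The probability $\PP(v\mid s)$ is the squared $\ell^2$-norm of the distribution of $X$ modulo $v$, and convolution does not increase this norm. So it suffices to bound it for the sum of $\xi_I$ over some family of subsets of $[k_{i_0}]$. We may assume that $v\ge v_0$, a large constant, and that $\log v\ll2^J$. Define the integer $D$ by $2^{J-D}\le\log v<2^{J-D+1}$, and let $D_1$ be a large constant.

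If $D<D_1$, choose a constant $i\ge i_0$ with $A_i<v$. By (ii) and \eqref{levels}, there is a chain of $\gg2^k$ rich subsets of $[k_i]$. Its sum is uniform on at least $\exp(c2^J)\ge v^c$ integers in $[0,A_i]$. These are distinct modulo $v$, so \eqref{cong} holds.

Now let $D\ge D_1$, and put $i=\lceil(1+\epsilon_0)D\rceil$. By \eqref{sizes}, we have $A_i\le v^{1/10}$ and $k_i\ge k-(1+3\epsilon_0)D$. Among the chains of subsets of $[k_i]$, choose one whose sum $Z$ takes the most values, say $e^V$. This choice depends only on $p_1,\dots,p_{k_i}$. When (ii) and (iii) hold,
$$V\gg\max(1,\,2^{-4\epsilon_0D}\log v).$$
Indeed, if $D\le k/2$ then $k_i\ge k/4$, and \eqref{levels} gives $V\gg2^{k_i}\log\Gamma$. If $D>k/2$, it gives $V\gg2^{k_i}$, and we have $M\le\epsilon_0D$. So $h=\min(\lceil4\epsilon_0D\rceil,J-D)$ satisfies $2^hV\gg\log v$ and $h\ll\log_2v$.

There are at least $D/3\ge20h$ indices in $(k_{\lfloor D/2\rfloor},k_{i_0}]$. They exceed both $k_i$ and $k/4$, and all primes in their blocks exceed $v^2$. Form twenty disjoint groups of $h$ such indices. For one group, sum $\xi_{I\cup I'}$ over all $I$ in our chain and all subsets $I'$ of the group. Adjoining $I'$ does not affect richness, so this sum is $\sum_{I'}\varphi_{I'}Z_{I'}$, where the $Z_{I'}$ are independent copies of $Z$.

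The difference of two copies of this sum is $f(\mathbf x)$, where $\mathbf x$ lists the $h$ numbers $p-1$ of the group. Here $f$ is a random multilinear polynomial, independent of $\mathbf x$, with integer coefficients of absolute value at most $v^{1/10}$. It is identically zero with probability $\exp(-2^hV)$, which is at most $v^{-c}$ when (ii) and (iii) hold.

Let $p$ be a prime of the group, let $A,B$ be fixed integers, and put $g_0=\gcd(A,B,v)$. For each $g\mid v/g_0$, the condition $g_0g\mid A+B(p-1)$ confines $p$ to at most one class modulo $g$. By the Brun--Titchmarsh inequality,
$$\EE\gcd(A+B(p-1),v)^{1/4}\le Cg_0^{1/4}\sum_{g\mid v}\frac{g^{1/4}}{\varphi(g)}\le g_0^{1/4}\exp(C(\log v)^{1/4}).$$
Any nonzero $f$ can be written as $A+Bx_h$, where one of the polynomials $A,B$ is nonzero. So induction on the number of variables gives
$$\EE_{\mathbf x}\gcd(f(\mathbf x),v)^{1/4}\le v^{1/40}\exp(Ch(\log v)^{1/4})\le v^{1/20}.$$
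Hence $\PP_{\mathbf x}(v\mid f(\mathbf x))\le v^{-1/5}$. By Markov's inequality, the primes of the group satisfy
$$\PP_f(f\ne0,\ v\mid f(\mathbf x))\le v^{-1/10},$$
except with probability at most $v^{-1/10}$. One such group is enough for \eqref{cong}. Given $p_1,\dots,p_{k_i}$, the twenty groups are independent, so they all fail with probability at most $v^{-2}$. The sum of this over $v\ge v_0$ is less than $1/10$. Together with (i)--(iii), this proves the proposition.
\end{proof}

\section{Proof of the lower bounds of Theorems \ref{main} and \ref{finite}}

We will use the following standard fact. If $Q$ is large, $0<\eta\le1/2$, and the average of $e(p\alpha)$ over the primes $p\in(Q,2Q]$ has absolute value at least $\eta$, then
\begin{equation}\label{vino}
\|g\alpha\|\le\eta^{-C}/Q\quad\text{for some positive integer }g\le\eta^{-C}.
\end{equation}
Vinogradov's estimate \cite[Ch.~25]{Dav} gives this with $\eta^{-1}\log Q$ in place of $\eta^{-1}$, which suffices if $\eta\le1/\log Q$. Otherwise $\alpha=u/g+\gamma$, in lowest terms, lies on a major arc. There the Siegel--Walfisz theorem bounds the average by $O(\varphi(g)^{-1}(1+Q|\gamma|)^{-1}+(\log Q)^{-2})$, and \eqref{vino} follows.

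\begin{proposition}\label{interval}
There is a constant $K_1\ge3$ such that the following holds for $T^{K_1}\le H\le T^{2K_1}$. There is a set $\A_H$ of integers $a\le T^C$ with $P(a)\le H$ and $\sum_{a\in\A_H}1/a\gg\Theta(T,\Lambda)$, such that each $\D(a)$ contains an interval of integers $[A,B]\subseteq[cH,CH]$ of length at least $cH$.
\end{proposition}

\begin{proof}
Take $K_1$ so large that $H\ge\max(a,E)^{10}$ for all $a\in\A$ and all scales $E$. Fix $a\in\A$ and a scale $E$, and let $X$ and $s$ be as in Proposition \ref{seed}. Let $p$ be uniform among the primes in $(Q,2Q]$, where $Q=H/E$, and put
$$\psi_E(\theta)=\EE_p\big|\EE_X\,e((p-1)X\theta)\big|^2=\EE_s\EE_p\,e((p-1)s\theta).$$
Let $\mathfrak M(\Delta)$ be the set of $\theta\in\mathbb R/\Z$ within $\Delta/H$ of a rational with denominator at most $\Delta$. It has measure $O(\Delta^3/H)$. We claim that there are constants $c_2,C_2>0$ such that
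\begin{equation}\label{arcs}
\psi_E(\theta)\ge\eta\ \text{ and }\ H^{-c_2}\le\eta\le\tfrac12\quad\Longrightarrow\quad\theta\in\mathfrak M(\eta^{-C_2}).
\end{equation}

In proving this, we write $\Delta$ for quantities of size $\eta^{-O(1)}$. They are less than $E$ if $c_2$ is small. With probability at least $\eta/2$, we have $|\EE_p\,e(ps\theta)|\ge\eta/2$. By \eqref{vino} and the pigeonhole principle, there is a $g\le\Delta$ such that the set
$$\Sigma=\{s:|s|\le3E,\ \|gs\theta\|\le\Delta/Q\}$$
has probability at least $1/\Delta$. By \eqref{real}, some $s_0\in\Sigma$ has $|s_0|\ge E/\Delta$. Hence $g\theta=u/v+\gamma$, with $\gcd(u,v)=1$, $v\mid s_0$ and $|\gamma|\le\Delta/H$. Every $s\in\Sigma$ now satisfies $\|su/v\|\le\Delta/Q<1/v$, and so $v\mid s$. By \eqref{cong}, we get $v\le\Delta$. This proves \eqref{arcs}.

Fix an integer $r\ge\max(6C_2+2,4/c_2)$. Take any scales $E_1,\dots,E_r$ of $a$, with independent variables $X_1,\dots,X_r$. Choose primes $q_i\in(H/E_i,2H/E_i]$ independently and uniformly, and put
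$$\Psi(\theta)=\prod_{i=1}^r\EE_{X_i}\,e((q_i-1)X_i\theta).$$
The mean of $|\Psi|$ over the $q_i$ is at most $\prod_i\psi_{E_i}^{1/2}$. Let $\Delta_0=\eta_0^{-C_2}$. Splitting into the ranges $\mathfrak M((\eta/2)^{-C_2})\setminus\mathfrak M(\eta^{-C_2})$ and using \eqref{arcs}, we obtain
$$\EE\int_{\theta\notin\mathfrak M(\Delta_0)}|\Psi(\theta)|\,d\theta\ll\sum_{\eta=\eta_0,\eta_0/2,\dots}\frac{\eta^{r/2-3C_2}}H+H^{-c_2r/2}\ll\frac{\eta_0}H+\frac1{H^2}.$$
We fix a small constant $\eta_0$. Then, for at least half of the choices, the $q_i$ are distinct and the integral is at most $1/(100rH)$.

Fix such a choice. Let $X_0$ be independent of the $X_i$ and uniform on the integers in $[0,\lfloor\Delta_0\rfloor!)$. Let $W$ be the least power of two that is at least $\lfloor\Delta_0\rfloor!$. Then $\D(W)=[0,W]$, so by \eqref{sumset} the variable
$$X^*=X_0+\sum_{i=1}^r(q_i-1)X_i$$
takes values in $\D(Waq_1\cdots q_r)\cap[0,7rH)$. The Fourier transform of $X_0$ is $O(1/H)$ on every arc of $\mathfrak M(\Delta_0)$ except the one about $0$. So for each integer $j$, the probability $\PP(X^*=j)$ is within $1/(50rH)$ of
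$$\int_{|\theta|\le\Delta_0/H}\EE\,e((X^*-j)\theta)\,d\theta.$$
This integral changes by $O(H^{-2})$ when $j$ changes by $1$. Some $j_0\ge0$ has $\PP(X^*=j_0)\ge1/(7rH)$. Therefore $\PP(X^*=j)>0$ for $j_0\le j\le j_0+3cH$, which gives the required interval.

Let $\A_H$ consist of all the integers $Waq_1\cdots q_r$ obtained in this way. Each of them arises $O(1)$ times. For each $a$ there are $\gg(\log T)^r$ choices of scales, and each choice contributes $\gg(\log T)^{-r}$ to the sum of $1/(q_1\cdots q_r)$. This gives the stated reciprocal sum.
\end{proof}

\begin{proof}[Proof of the lower bounds]
If $m$ is bounded, the multiples of $m$ suffice. If $x/m$ is bounded and $x$ is large, then by the asymptotic of \cite{PTW} there are $\gg x/\log x$ $\varphi$-practical numbers in $[x/2,x]$, and each has a divisor of degree $m$. This proves Theorem \ref{main} for bounded $z$. In Theorem \ref{finite}, bounded $z$ forces bounded $m$. So we may assume that $z$ is large.

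Let $K_2$ be a large constant, and let $K_3$ be a still larger one. Put
$$T=z^{1/K_3},\qquad y=T^{2K_1},\qquad X=m/T^{K_2}\ge1.$$
Let $\mathcal U$ be the set of squarefree integers composed of primes from $(T,T^2]$. For fixed $c$ and $C$, and for $T^7\le V\le T^C$, we have
\begin{equation}\label{fill}
\#(\mathcal U\cap[V,(1+c)V])\gg V/\log T,
\end{equation}
even if $O(1)$ primes are forbidden. To see this, choose $j$ with $T^{4/3}\le V^{1/j}\le T^{5/3}$. Take $j-1$ primes within a factor $T^{1/(10j)}$ of $V^{1/j}$, and count the choices for the last prime by the prime number theorem.

Let $H$ be a power of two in $[T^{K_1},T^{2K_1}]$. Take $a\in\A_H$, with its interval $[A,B]$. Take $b$ as in Lemma \ref{roughlower}, and take $u\in\mathcal U$ coprime to $a$ with
$$\frac m{bB}\le u\le\frac m{bA}.$$
Since $K_2$ is large, $\max(T^7,y^K)\le m/(bB)\le T^{O(1)}$. By Lemma \ref{extend}, $\D(au)$ contains $[uA,uB]$, which has length at least $y^K$. A second application of that lemma shows that
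$$m\in[ubA,ubB]\subseteq\D(aub).$$
A triple $(a,u,b)$ arises from $O(1)$ values of $H$, since $H\asymp m/(ub)$. There are $\gg\log T$ values of $H$, and by \eqref{fill} the sum of $1/u$ is $\gg1/\log T$. So the sum over distinct triples satisfies
\begin{equation}\label{triples}
\sum\frac1{aub}\gg\Theta(T,\Lambda)\,\frac{\log T}{\log m}.
\end{equation}

It remains to count multiples $n=aubw\le x$. Put $V=x/(aub)$. Since $m\le aub\le am$ and $K_3$ is large, we have $2T^7\le V\le x/m$.

If $V\le z^{10}$, we take $w\in\mathcal U$ with $w\le V$. Then $auw\le T^{O(1)}$ is the $y$-smooth part of $n$. It has $O(1)$ prime factors above $T$, so $n$ arises in $O(1)$ ways.

If $V>z^{10}$, then $z=m$, and we take $w\le V$ with no prime factor up to $z^2$. Then $aub$ is the $z^2$-smooth part of $n$, and again $n$ arises in $O(1)$ ways.

In each case there are $\gg V/\log T$ choices of $w$, by \eqref{fill} or by the sieve. Together with \eqref{triples}, this gives
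\begin{equation}\label{final}
\#\{n\le x:m\in\D(n)\}\gg\frac{x\,\Theta(T,\Lambda)}{\log m}.
\end{equation}
The rational case completes the proof of Theorem \ref{main}. The modular case completes the proof of Theorem \ref{finite}, since there $\log_2T\asymp_\varepsilon\log_2m$.
\end{proof}

We close with two consequences of the proofs. The first says that the local-global principle for a divisor of a given degree almost always fails.

\begin{corollary}
Let $100\le m\le\sqrt x$. Among the $n\le x$ for which $t^n-1$ has a divisor of degree $m$ modulo every prime, the proportion for which it has such a divisor in $\Z[t]$ is $O((\log_2m\log_3m)^{-\delta})$.
\end{corollary}

\begin{proof}
In the modular case, the integers counted in \eqref{final} serve for all finite fields at once. Compare their number with the upper bound of Theorem \ref{main}.
\end{proof}

The second replaces the exponents $1/13$ and $2/35$ of \cite{PT} by $\delta$. By Theorem \ref{finite}, the bound is attained for $m\le\sqrt x$.

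\begin{corollary}\label{uniform}
Assume ERH, and fix a finite field $F$. For $100\le m\le x$,
$$N_F(x,m)\ll_F\frac x{(\log_2m)^{3/2}}\Big(\frac{\log_2m\log_3m}{\log m}\Big)^\delta.$$
\end{corollary}

\begin{proof}
Doubling $x$, we may assume that $m\le x/2$. By Theorem \ref{finite}, we may also assume that $m$ is large and that $\log z<V_0:=(\log m)^{1/2}$, so that $m>\sqrt x$. Discard the exceptions to Lemma \ref{orders}. The argument of section 3 for large $g$ applies to all $V\ge V_0$, so the integers with $\log g>V_0$ contribute $O(x(\log_2m)^2/\log m)$. By Lemma \ref{gap1}, all but $O(xe^{-V_0})$ of the others are $e^{20V_0}$-dense, and \eqref{saias} bounds their number by $O(x/(\log m)^{1/2})$.
\end{proof}

\end{document}
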